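\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of Jha's Poisson Tail Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

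\begin{document}

\begin{abstract}
Gallagher deduced from the Hardy--Littlewood conjectures that prime counts in intervals of length $\lambda\log x$ obey a Poisson law when $\lambda$ is fixed. Jha recently extended this law, and the exponential law for gaps, to slowly growing $\lambda$, and showed that both fail for larger $\lambda$. We give a short proof of his asymptotic formulas, under the same hypothesis and in a wider range. It replaces the sieving primes, one at a time, by independent deletions, and needs only the Bonferroni inequalities, Taylor's formula and Mertens' estimates. The same step yields his breakdown theorems. With one further argument, it also determines the constant in the phase transition.
\end{abstract}
\maketitle

\section{Introduction}

By the prime number theorem, an interval of length $\lambda\log x$ placed at random in $[1,x]$ contains about $\lambda$ primes on average. The distribution of the count is not known. Cram\'er's model \cite{cramer} predicts a Poisson law, and with it that a proportion $e^{-\lambda}$ of the gaps between primes up to $x$ exceed $\lambda\log x$.

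\medskip
For fixed $\lambda$, Gallagher \cite{gallagher} derived the Poisson law from the Hardy--Littlewood conjectures \cite{HL}. He did so by showing that the singular series
\begin{equation}\label{sing}
\fS(\cH):=\prod_p\Big(1-\frac{|\cH\bmod p|}{p}\Big)\Big(1-\frac1p\Big)^{-|\cH|}
\end{equation}
has mean value one over sets of a fixed size. Kuperberg \cite{kuperberg} extended this to sets of slowly growing size, and Freiberg \cite{freiberg} has found the second-order term in the Poisson law for $\lambda\asymp1$.

\medskip
The Poisson Tail Conjecture \cite{FGL} asserts that the proportion of long gaps remains of order $e^{-\lambda}$ for $\lambda\le(\log x)^{1-\eps}$. Jha \cite{jha} investigated it by means of the random sieve of Banks, Ford, and Tao \cite{BFT}. Choose residue classes $\ba_p\bmod p$ uniformly and independently, and write
\[
\cS_v:=\Z\setminus\bigcup_{p\le v}(\ba_p+p\Z),\qquad \Theta_v:=\prod_{p\le v}\Big(1-\frac1p\Big).
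\]
The link with \eqref{sing} is that the factors with $p\le v$ have product $\fS_v(\cH):=\Theta_v^{-|\cH|}\,\PR(\cH\subset\cS_v)$.

\medskip
We state the results in the setting of \cite{jha}. For $\cA\subset\N$, let
\begin{align*}
\pi_\cA(x;\cH)&:=|\{n\le x: n+\cH\subset\cA\}|,\\
M_\cA(x;y)&:=|\{n\le x: n\in\cA,\ [n+1,n+y]\cap\cA=\varnothing\}|,\\
N_\cA(x;y,k)&:=|\{n\le x: |[n+1,n+y]\cap\cA|=k\}|.
\end{align*}

\begin{defn}[{\cite[Definition 1.3]{jha}}]
The set $\cA$ satisfies $\mathbf{HL}[\phi,\psi]$ if, for all large $x$ and all sets of integers $\cH\subset[0,\phi(x)]$ with $|\cH|\le\psi(x)$,
\begin{equation}\label{HL}
\Big|\pi_\cA(x;\cH)-\fS(\cH)\int_2^x\frac{dt}{\log^{|\cH|}t}\Big|\le x(\log x)^{-\psi(x)}.
\end{equation}
\end{defn}

With $\log_j$ denoting the iterated logarithm, put
\[
\xi(y):=\sqrt{\log y\log_2y},\qquad \xi_0:=\xi(\log x)=\sqrt{\log_2x\log_3x}.
\]

\begin{thm}[Exponential and Poisson laws]\label{main}
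Fix $\eps\in(0,1/4)$, and let $\cA$ satisfy $\mathbf{HL}[\phi,e^{\xi_0}]$. Suppose that $y=\lambda\log x$ and the integer $k\ge0$ satisfy
\begin{equation}\label{range}
\sqrt{\log x}\le y\le\min\{\phi(x),\log^2x\},\qquad \max\{\lambda,k\}\le e^{(1/2-2\eps)\xi(y)}.
\end{equation}
Then, for large $x$ and uniformly in $\lambda$ and $k$,
\begin{align}
M_\cA(x;y)&=\frac{xe^{-\lambda}}{\log x}\Big(1+\O\big(e^{-\eps\xi(y)}\big)\Big),\label{M}\\
N_\cA(x;y,k)&=x\,\frac{e^{-\lambda}\lambda^k}{k!}\Big(1+\O\big(e^{-\eps\xi(y)}\big)\Big).\label{N}
\end{align}
\end{thm}

This contains Jha's two asymptotic theorems, and makes his additional condition on $k\log(k/\lambda)$ unnecessary.

\begin{coro}[{\cite[Theorems 1.4 and 1.6]{jha}}]\label{cor}
Put $\lambda':=e^{\xi_0/\sqrt7}$, and let $\cA$ satisfy $\mathbf{HL}[\lambda'\log x,e^{\xi_0}]$. With relative error $\O((\log_2x)^{-10})$, formula \eqref{M} holds for $0<\lambda\le\lambda'$, and \eqref{N} holds for $1/\sqrt{\log x}\le\lambda\le\lambda'$ and $0\le k\le e^{\xi_0/\sqrt{15}}$.
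\end{coro}

The method also recovers his results on the failure of these laws. Let $f$ be the lower bound function of the linear sieve, and put
\[
S^-(y,v):=\min_{(\ba_p)}|\cS_v\cap[1,y]|,\qquad f^+(u):=\limsup_{v\to\infty}\frac{S^-(v^u,v)}{v^u\Theta_v},\qquad f^+(u+):=\inf_{u'>u}f^+(u').
\]
The function $f^+$ is non-decreasing, and it is less than $1$ by work of Maier \cite{maier}; see \cite[Proposition 1.9]{jha}. Hence the next two theorems rule out \eqref{M} and \eqref{N} for large $\lambda$.

\begin{thm}[{\cite[Theorem 1.11]{jha}}]\label{power}
Fix $0<c<c'<1$, and let $\cA$ satisfy $\mathbf{HL}[\log^{1+c'}x,\log^{c'}x]$. If $\lambda=\log^cx$ and $y=\lambda\log x$, then
\[
xe^{-(f^+(1+1/c+)+o(1))\lambda}\le M_\cA(x;y)\le N_\cA(x;y,0)\le xe^{-(f(1+1/c)+o(1))\lambda}.
\]
\end{thm}

\noindent (The factor $1/\log x$ displayed in \cite{jha} is absorbed by the $o(1)$.)

\begin{thm}[{cf.\ \cite[Theorem 1.13]{jha}}]\label{break}
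Fix $c\in(0,1)$, let $\cA$ satisfy $\mathbf{HL}[\log^{1+c}x,\log^cx]$, and put $\eta:=(\log_3x)^{-1/2}$. If $\lambda\ge e^{(\sqrt2+\eta)\xi_0}$, $\lambda=(\log x)^{o(1)}$ and $y=\lambda\log x$, then for large $x$,
\[
N_\cA(x;y,0)\ge M_\cA(x;y)\ge xe^{-\lambda}\exp\big(\lambda e^{-\xi_0/\sqrt2}\big).
\]
\end{thm}

The location of the threshold between $e^{\xi_0/\sqrt7}$ and $e^{(\sqrt2+o(1))\xi_0}$ is left open in \cite[Section 6]{jha}. As a supplement, on which none of the results above depends, we show that the upper value is correct.

\begin{thm}[The threshold]\label{sharp}
If $\cA$ satisfies $\mathbf{HL}[\phi,e^{3\xi_0}]$, then Theorem \ref{main} holds with $\sqrt2$ in place of $1/2$ in \eqref{range}.
\end{thm}

\subsection{Discussion of the Main Results}
We describe the one new step and what it replaces.

\medskip
\emph{The replacement step:} Keep each element of $\cS_v$ independently, with the probability that gives the resulting set density $1/\log x$. This is a form of Granville's model \cite{granville}. For $v=x^{1/4}$ it matches the local statistics of $\cA$, by \eqref{HL}. Lowering $v$ past a prime $p$ exchanges the deletion of a random class modulo $p$ for independent deletions with probability $1/p$. The two operations agree to first order in $1/p$, so the probability of any given pattern changes by a factor close to $1$. Since this error is relative, it does not matter how small the probability is. We lower $v$ until Brun's pure sieve counts $\cS_v\cap[1,y]$ for every choice of the classes.

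\medskip
\emph{Comparison with prior work:} The proof in \cite{jha} follows the size of $\cS_v\cap[1,y]$ through four ranges of $v$. It uses in turn the fundamental lemma, Azuma's inequality combined with an upper bound sieve, a concentration estimate from \cite{BFT}, and a combinatorial expansion. The gap count requires a second version of the last three steps, including an Azuma inequality with drift. Lemma \ref{swap} takes the place of those three steps in both versions. The proof of Theorem \ref{main} therefore has no concentration inequality and no exceptional event.

\medskip
\emph{Borrowed ideas:} The passage from \eqref{HL} to a random sieve by truncated inclusion--exclusion is from \cite[Section 8]{BFT}; Freiberg \cite{freiberg} also combines inclusion--exclusion with a finite sieve. From \cite{jha} we take the deterministic treatment of the smallest primes, and the use of an extremal sieve with Jensen's inequality for lower bounds. Exchanging variables one at a time goes back to Lindeberg \cite{lindeberg}. Our handling of primes that divide a difference of two shifts resembles that in \cite{ford,kuperberg}.

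\subsection{Plan of the paper}
Section \ref{prelim} passes from $\cA$ to the random model, and Section \ref{sieve} removes the large primes from it. Theorem \ref{main} and Corollary \ref{cor} follow in Section \ref{small}. Theorems \ref{power} and \ref{break} are proved in Section \ref{large}, and Theorem \ref{sharp} in Section \ref{last}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Write $L:=\log x$, $\ell:=\log_2x$ and $\psi:=\psi(x)$. The letter $p$ denotes a prime, implied constants are absolute, and $x$ is large in terms of all fixed data. We assume that $\cA$ satisfies $\mathbf{HL}[\phi,\psi]$, and work with parameters $m$ and $w$ such that, for some fixed $c_0<1$,
\begin{equation}\label{standing}
1\le y=\lambda L\le\phi(x),\qquad m\ge\max\{1,\lambda,k\},\qquad m\ell^2\le\psi\le L^{c_0},\qquad m\ell^2\le w\le L.
\end{equation}
In particular $y+1\le L^2$.

Let $I:=[1,y]\cap\Z$, and let $\cH\subset[0,y]$ be a set of $k$ integers. Denote by $R(\cH)$ the number of $n\le x$ such that $n+h\in\cA$ for all $h\in\cH$ and for no $h\in I\setminus\cH$. Then
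\begin{equation}\label{MN}
M_\cA(x;y)=R(\{0\}),\qquad N_\cA(x;y,k)=\sum_{\cH\subset I,\ |\cH|=k}R(\cH).
\end{equation}
Put $z:=x^{1/4}$ and $x':=xL^{-2\psi}$. For $t\in[x',x]$ and $2\le v\le z$, define
\[
\theta_v:=\frac1{\Theta_v\log t},\qquad W_v:=\one_{\cH\subset\cS_v}\,\theta_v^k\,(1-\theta_v)^{|(\cS_v\cap I)\setminus\cH|}.
\]
Since $\log t=L+\O(\psi\ell)\sim L$ and $e^\gamma<2$, Mertens' theorem gives $\theta_v\le1/2$ and $\theta_v\ll(\log v)/L$. If each element of $\cS_v$ is kept with probability $\theta_v$, then $\E W_v$ is the probability of the pattern counted by $R(\cH)$.

\subsection{Elementary Results from Sieve and Probability Theory}

\begin{lem}[Bonferroni's inequalities]\label{bonf}
Given finitely many sets in a finite measure space, let $s_j$ be the sum of the measures of their $j$-fold intersections. For every integer $J\ge0$, the complement of their union has measure within $s_J$ of $\sum_{0\le j<J}(-1)^js_j$.
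\end{lem}

\begin{proof}
The case $J=0$ is trivial. For $J\ge1$, a point in none of the sets is counted once by the alternating sum. A point in exactly $\nu\ge1$ of them is counted $\pm\binom{\nu-1}{J-1}$ times by that sum, and $\binom\nu J$ times by $s_J$.
\end{proof}

\begin{lem}\label{taylor}
Let $b_i\ge-1$ be finitely many real numbers, of which the positive ones have sum $\O(1)$. Then
\[
\prod_i(1+b_i)=1+\sum_ib_i+\O\Big(\sum_{i\ne j}|b_ib_j|\Big).
\]
\end{lem}

\begin{proof}
Apply Taylor's formula to $\prod_i(1+sb_i)$ on $0\le s\le1$, where every subproduct is $\O(1)$.
\end{proof}

\begin{lem}[Passage to the model]\label{transfer}
We have $R(\cH)=\int_{x'}^x\E W_z\,dt+\O(xe^{-\psi})$.
\end{lem}

\begin{proof}
Let $\cB\subset[0,y]$ be a set of $j$ integers. For $p>L^2$, the factor of $\fS(\cB)$ at $p$ is $(1-j/p)(1-1/p)^{-j}$. This is at most $1$, and it is $1+\O(j^2/p^2)$ when $p>z$. Hence
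\[
\fS(\cB)\le\fS_z(\cB)\le\Theta_{L^2}^{-j}\le(4\ell)^j,\qquad \fS(\cB)=\fS_z(\cB)\big(1+\O(j^2/z)\big).
\]
For $t\in[x',x]$ it follows that
\[
\rho_t(\cB):=\frac{\fS_z(\cB)}{\log^jt}=\theta_z^j\,\PR(\cB\subset\cS_z)\le\Big(\frac{5\ell}L\Big)^j.
\]
If $j\le\psi$, then $\fS_z(\cB)/\log^jt\le L^\psi=x^{o(1)}$ for all $t\ge2$. So in \eqref{HL} we may replace $\fS$ by $\fS_z$ and discard $t<x'$, which gives
\begin{equation}\label{HL2}
\pi_\cA(x;\cB)=\int_{x'}^x\rho_t(\cB)\,dt+\O(xL^{-\psi})\qquad(|\cB|\le\psi).
\end{equation}
Let $J:=\lfloor\psi/4\rfloor$, and let $\cK$ run over subsets of $I\setminus\cH$. By Lemma \ref{bonf} and the binomial theorem, respectively,
\begin{align*}
R(\cH)&=\sum_{|\cK|<J}(-1)^{|\cK|}\pi_\cA(x;\cH\cup\cK)+\O\Big(\sum_{|\cK|=J}\pi_\cA(x;\cH\cup\cK)\Big),\\
\E W_z&=\sum_{\cK}(-1)^{|\cK|}\rho_t(\cH\cup\cK).
\end{align*}
At most $(y+1)^J\le L^{\psi/2}$ sets have $|\cK|\le J$, and \eqref{HL2} applies to each $\cH\cup\cK$ arising from them. Therefore
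\[
R(\cH)-\int_{x'}^x\E W_z\,dt\ll xL^{-\psi/2}+x\sum_{j\ge J}\frac{(5\lambda\ell)^j}{j!}.
\]
As $J\ge\lambda\ell^2/5$, the $j$th term is at most $(5e\lambda\ell/j)^j\le e^{-4j}$, and the lemma follows.
\end{proof}

\subsection{Results Quoted for Large $\lambda$}
The next three lemmas are used only for Theorems \ref{power}, \ref{break} and \ref{sharp}, respectively.

\begin{lem}[Linear sieve, {\cite[Theorem 5]{JR}}]\label{linear}
If $v\to\infty$ and $\log y/\log v$ tends to a fixed $u>2$, then $S^-(y,v)\ge(f(u)-o(1))\,y\Theta_v$.
\end{lem}

\begin{lem}[Sparse intervals, {\cite[Corollary 1.1]{GS}}]\label{sparse}
There is a constant $c_1>0$ with the following property. If $u$ is large and $u\le v^{1/3}$, then some interval of length $Y\ge v^u$ contains at most $(1-\delta)Y\Theta_v$ integers with no prime factor $\le v$, where $\delta=(c_1/(u\log u))^u$.
\end{lem}

\begin{lem}[Moments of martingales, {\cite[Theorem 2.1]{rio}}]\label{rio}
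Write $\|D\|_r:=(\E|D|^r)^{1/r}$. For $r>2$, a finite sequence of martingale differences $D_i$ satisfies $\|\sum_iD_i\|_r^2\le(r-1)\sum_i\|D_i\|_r^2$.
\end{lem}

\section{Random Sieving}\label{sieve}

\subsection{Small Primes (Using Brun's Pure Sieve)}

\begin{lem}\label{brun}
Let $n\ge1$, $v\ge2$ and $T\ge1$ be real. Put $\sigma_v:=\sum_{p\le v}1/p$ and $\alpha:=\log T/\log(vT)$. For every choice of the classes $\ba_p$,
\[
\big||\cS_v\cap[1,n]|-n\Theta_v\big|\le3Te^{T\sigma_v}n^{1-\alpha}.
\]
\end{lem}

\begin{proof}
Take $J:=\lfloor\log n/\log(vT)\rfloor$. Apply Lemma \ref{bonf} to the classes $\ba_p+p\Z$ with $p\le v$, once in $[1,n]$ and once in a full period. The moduli $d$ that occur are distinct and at most $v^J$, and a class modulo $d$ meets $[1,n]$ in a number of points within $1$ of $n/d$. The left side is therefore at most $v^J+2n\sigma_v^J/J!$. Now use
\[
v^J\le nT^{-J},\qquad \sigma_v^J/J!\le e^{T\sigma_v}T^{-J},\qquad T^{-J}\le Tn^{-\alpha}.\qedhere
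\]
\end{proof}

\subsection{All Other Primes (Using Replacement)}

\begin{lem}\label{swap}
Uniformly in $\cH$ and $t$, we have $\E W_z=\exp\big(\O(m^2\ell^2/w)\big)\,\E W_w$.
\end{lem}

\begin{proof}
Let $w<p\le z$, and fix the classes for all primes below $p$. We compare $W_{p-1}$ with the average of $W_p$ over $\ba_p$. Both vanish unless $\cH\subset\cS_{p-1}$, so assume this. Put $\cU:=(\cS_{p-1}\cap I)\setminus\cH$ and
\[
C:=\theta_p^k(1-\theta_p)^{|\cU|},\qquad
b_h:=\begin{cases}-1&(h\in\cH),\\ \theta_p/(1-\theta_p)&(h\in\cU).\end{cases}
\]
Let $h$ and $h'$ range over $\cH\cup\cU$. Since $\theta_{p-1}=\theta_p(1-1/p)$, we have the identities
\begin{equation}\label{two}
W_p=C\prod_{h\equiv\ba_p\ (\mathrm{mod}\ p)}(1+b_h),\qquad W_{p-1}=C\prod_h\Big(1+\frac{b_h}p\Big).
\end{equation}

Put $G:=k+2\theta_py$. Then $\sum_h|b_h|\le G\ll m\log p$, and $G/p\le1/2$ by \eqref{standing}. The positive $b_h$ in any one class modulo $p$ have sum at most $2\theta_p(y/p+1)\le2$. So Lemma \ref{taylor} applies to both products in \eqref{two}, and gives
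\begin{align*}
\frac1p\sum_{a\bmod p}\ \prod_{h\equiv a\ (\mathrm{mod}\ p)}(1+b_h)&=1+\frac1p\sum_hb_h+\O\bigg(\frac1p\sum_{\substack{h\ne h'\\ p\mid h-h'}}|b_hb_{h'}|\bigg),\\
\prod_h\Big(1+\frac{b_h}p\Big)&=1+\frac1p\sum_hb_h+\O\Big(\frac{G^2}{p^2}\Big).
\end{align*}
Each $h$ is congruent to at most $y/p$ others. Hence the pairs with a member in $\cU$ contribute at most $2G\cdot2\theta_py/p\le2G^2/p$ to the double sum. The other pairs contribute $\kappa_p$, the number of ordered pairs of distinct elements of $\cH$ that are congruent modulo $p$.

Both left sides are at least $1-k/p\ge1/2$, since only $k$ of the $b_h$ are negative. The bound for their difference is thus also a bound for the difference of their logarithms. It does not depend on the classes that we fixed, so averaging over them gives
\[
\E W_p=\exp\bigg(\O\Big(\frac{m^2\log^2p}{p^2}+\frac{\kappa_p}p\Big)\bigg)\E W_{p-1}.
\]
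Apply this for each prime in $(w,z]$. We have $\sum_{p>w}(\log p)^2/p^2\ll\ell^2/w$. Also $\sum_p\kappa_p\ll k^2\ell$, because a positive integer up to $y$ has $\O(\ell)$ prime factors. The errors therefore sum to $\O(m^2\ell^2/w)$.
\end{proof}

All the theorems are deduced from the following consequence.

\begin{prop}\label{reduce}
Assume \eqref{standing}, and put
\[
S:=|\cS_w\cap I|,\qquad\theta:=\frac1{\Theta_wL},\qquad\Delta:=m\ell^2\Big(\frac mw+\frac\psi L\Big).
\]
Then
\begin{align*}
N_\cA(x;y,k)&=e^{\O(\Delta)}\,x\,\E\Big[\binom Sk\theta^ke^{-\theta S}\Big]+\O(xe^{-\psi/2}),\\
M_\cA(x;y)&=e^{\O(\Delta)}\,\frac xL\,\E\big[e^{-\theta S}\,\big|\,0\in\cS_w\big]+\O(xe^{-\psi/2}).
\end{align*}
\end{prop}

\begin{proof}
For $t\in[x',x]$, both $\theta_w$ and $-\log(1-\theta_w)$ equal $\theta(1+\O(\psi\ell/L))$. Moreover $\theta\ll\ell/L$ and $\theta S\ll m\ell$, while the exponent of $1-\theta_w$ in $W_w$ is $S+\O(k)$. Hence
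\[
W_w=\one_{\cH\subset\cS_w}\theta^ke^{-\theta S}\exp\big(\O(m\ell^2\psi/L)\big).
\]
As $x-x'=xe^{\O(1/L)}$, Lemmas \ref{transfer} and \ref{swap} give
\[
R(\cH)=e^{\O(\Delta)}\,x\,\E\big[\one_{\cH\subset\cS_w}\theta^ke^{-\theta S}\big]+\O(xe^{-\psi}).
\]
Insert this into \eqref{MN}. For $N_\cA$ there are at most $y^k\le e^{\psi/2}$ sets $\cH$, of which $\binom Sk$ lie in $\cS_w$. For $M_\cA$, take $\cH=\{0\}$ and note that $\theta\,\PR(0\in\cS_w)=1/L$.
\end{proof}

\section{Endgame for Small $\lambda$}\label{small}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
Write $\xi:=\xi(y)$, and take
\[
m:=e^{(1/2-2\eps)\xi},\qquad w:=e^\xi,\qquad\psi:=e^{\xi_0},\qquad T:=\frac{\sqrt{\log y}}{\log_2y}.
\]
By \eqref{range} we have $\xi_0/2\le\xi\le3\xi_0/2$, so $\ell=e^{o(\xi)}$ and $e^\xi=L^{o(1)}$. Thus \eqref{standing} holds and $\Delta\ll e^{-\eps\xi}$.

Put $X:=S/(y\Theta_w)-1$, so that $\theta S=\lambda(1+X)$. Whenever $|X|\le1/2$ we have $k^2/S\le y^{-1/2}$, and therefore
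\begin{equation}\label{poisson}
\binom Sk\theta^ke^{-\theta S}=\frac{e^{-\lambda}\lambda^k}{k!}\exp\big(\O(m|X|+y^{-1/2})\big).
\end{equation}
Apply Lemma \ref{brun} with $n=y$ and $v=w$. Here $\alpha\log y\sim\xi/2$, while Mertens' estimates give $T\sigma_w\le\sqrt{\log y}=o(\xi)$ and $1/\Theta_w\ll\xi$. Hence, for every choice of the classes,
\[
|X|\le e^{-(1/2+o(1))\xi},\qquad\text{and so}\qquad m|X|\le e^{-\eps\xi}.
\]
Now substitute \eqref{poisson} into Proposition \ref{reduce}, using its case $k=0$ for $M_\cA$. This gives \eqref{M} and \eqref{N} with an additional error $\O(xe^{-\psi/2})$. Both main terms are at least $xe^{-3m\ell}\ge xe^{-\psi/4}$, so that error is negligible.\qed

\subsection{Proof of Corollary \ref{cor}}
Take $\eps=1/20$, so that $1/2-2\eps=2/5$. If $\lambda\ge1$, then $\xi(y)\ge\xi_0$. If $\lambda\ge L^{-1/2}$, then $\xi(y)\ge(1/\sqrt2+o(1))\xi_0$. Since
\[
\frac25>\frac1{\sqrt7}\qquad\text{and}\qquad\frac2{5\sqrt2}>\frac1{\sqrt{15}},
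\]
Theorem \ref{main} covers every case with $\lambda\ge L^{-1/2}$, and its relative error is $\O(\ell^{-10})$. For $0<\lambda<L^{-1/2}$ we have
\[
M_\cA(x;\sqrt L)\le M_\cA(x;\lambda L)\le\pi_\cA(x;\{0\}).
\]
By \eqref{M} and \eqref{HL}, both outer terms are $(xe^{-\lambda}/L)(1+\O(\ell^{-10}))$.\qed

\section{Endgame for Large $\lambda$}\label{large}

In this section $k=0$ and $m=\lambda$. Since $M_\cA(x;y)\le N_\cA(x;y,0)$, it suffices to bound $M_\cA$ from below and $N_\cA$ from above. In both theorems $\lambda=o(\psi)$, so the additive errors in Proposition \ref{reduce} may be ignored.

\begin{lem}\label{jensen}
For $\ell\le v\le w$,
\[
\E\big[e^{-\theta S}\,\big|\,0\in\cS_w\big]\ge4^{-v}\exp\Big(-\lambda\,\frac{S^-(y,v)}{y\Theta_v}\big(1+\O(\ell/v)\big)\Big).
\]
\end{lem}

\begin{proof}
Choose classes $(\ba_p)_{p\le v}$ attaining $S^-(y,v)$, and let $b$ be the largest non-positive element of $\cS_v$. Every element of $\cS_v$ in $(b,b+y]$ lies in $(0,y]$. After a translation, we may therefore suppose that the extremal choice has $0\in\cS_v$.

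Given $0\in\cS_w$, the $\ba_p$ with $p\le w$ are independent and uniform on the nonzero classes. The extremal choice then has probability at least $\prod_{p\le v}p^{-1}\ge4^{-v}$. Condition on it as well. An element $h\in\cS_v\cap I$ survives a prime $p\in(v,w]$ with probability at most $1-1/p$, unless $p$ is one of the $\O(\ell)$ prime factors of $h$. So the conditional mean of $S$ is at most $(1+\O(\ell/v))S^-(y,v)\Theta_w/\Theta_v$. Jensen's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{power}}
Apply Proposition \ref{reduce} with $\psi=L^{c'}$ and $w:=\lambda\ell^3$, so that $\Delta=o(\lambda)$. Lemma \ref{linear} gives $\theta S\ge(f(1+1/c)-o(1))\lambda$ for every choice of the classes, which proves the upper bound.

For the lower bound, fix $u>1+1/c$ and take $v:=y^{1/u}=o(\lambda)$ in Lemma \ref{jensen}. This yields $M_\cA(x;y)\ge xe^{-(f^+(u)+o(1))\lambda}$, and $u>1+1/c$ was arbitrary.\qed

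\subsection{Proof of Theorem \ref{break}}
Take $\psi=L^c$ and $w:=L$, so that $\Delta=o(1)$. Put
\[
\beta:=e^{-\xi_0/\sqrt2},\qquad v:=\beta\lambda,\qquad u:=\frac{\log(yv)}{\log v}.
\]
Then $\log v\ge(1/\sqrt2+\eta)\xi_0$ and $\eta\xi_0=\sqrt\ell$, whence $\lambda\le v^2$ and $\ell/v\le\beta$. We have $u\to\infty$ because $\lambda=L^{o(1)}$, and
\[
u\le\frac{\ell}{(1/\sqrt2+\eta)\xi_0}+3\le\sqrt\ell.
\]
Thus Lemma \ref{sparse} applies. Since $\xi_0^2=\ell\log\ell$, its parameter $\delta$ satisfies
\[
\log\frac1\delta\le u\Big(\frac{\log\ell}2+\O(\log_2\ell)\Big)\le\Big(\frac1{\sqrt2+2\eta}+o(\eta)\Big)\xi_0\le\Big(\frac1{\sqrt2}-\frac\eta2\Big)\xi_0.
\]
Hence $\delta/\beta\to\infty$. The interval from Lemma \ref{sparse} has length at least $yv$. Cutting it into pieces of length $y$ shows that $S^-(y,v)\le(1-\delta+\O(1/v))\,y\Theta_v$. Proposition \ref{reduce} and Lemma \ref{jensen} now give
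\[
M_\cA(x;y)\ge\frac xL\exp\big(-\lambda+\delta\lambda+\O(\beta\lambda)\big)\ge xe^{-\lambda+\beta\lambda},
\]
where the last step uses $\log L\le v=\beta\lambda$.\qed

\section{Concluding remarks and a further improvement}\label{last}

The constant $1/2$ in Theorem \ref{main} arises because we bounded $X$ for every choice of the classes. Proposition \ref{reduce} needs only an exponential moment of $X$, and estimating that moment gives the sharp constant.

\begin{proof}[Proof of Theorem \ref{sharp}]
Keep the notation of Section \ref{mainproof}, but take
\[
m:=e^{(\sqrt2-2\eps)\xi},\qquad w:=e^{3\xi},\qquad\psi:=e^{3\xi_0}.
\]
Again \eqref{standing} holds, $\Delta\ll e^{-\eps\xi}$, $T\sigma_w=o(\xi)$, and $|X|\le1/2$ by Lemma \ref{brun}. We claim that, uniformly,
\begin{equation}\label{moment}
\|X\|_r\le\exp\Big(-\frac{\xi^2}{2\log r}+o(\xi)\Big)\qquad(e^{\xi/4}\le r\le e^{2\xi}).
\end{equation}
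Since $\log r+\xi^2/(2\log r)\ge\sqrt2\,\xi$, the claim gives $\|X\|_r\le re^{-(\sqrt2-\eps)\xi}$ in this range. The same bound is trivial for $r>e^{2\xi}$. It also holds for $1\le r<e^{\xi/4}$, where $\|X\|_r\le\|X\|_{e^{\xi/4}}\le e^{-(2+o(1))\xi}$. So for any constant $C>0$,
\[
\E e^{Cm|X|}-1\le\sum_{r\ge1}\frac{(Cre^{-\eps\xi})^r}{r!}\ll Ce^{-\eps\xi},
\]
and the theorem follows from \eqref{poisson} as before. For $M_\cA$, conditioning on $0\in\cS_w$ multiplies this bound by at most $1/\Theta_w\ll\xi$. That factor is absorbed by using the moment bound with $\eps/2$ in place of $\eps$.

To prove \eqref{moment}, put $v:=\lceil r\log y\rceil$ and $\alpha:=\log T/\log(vT)$. Then
\[
\alpha=o(1),\qquad v^\alpha\le T,\qquad w^\alpha\le T^{12},\qquad \alpha\log y=\frac{\xi^2}{2\log r}+o(\xi).
\]
Let $Z_q(n):=|\cS_q\cap[1,n]|/\Theta_q-n$ and $K:=6T^{12}e^{T\sigma_w}/\Theta_w=e^{o(\xi)}$. As $yX=Z_w(\lfloor y\rfloor)+\O(1)$, it suffices to show that
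\begin{equation}\label{induct}
\|Z_q(n)\|_r\le Kn^{1-\alpha}\qquad(n\in\N,\ v\le q\le w).
\end{equation}

We use induction on $n$. For $n\le w$, the bound $|Z_q(n)|\le n/\Theta_w$ is enough, so let $n>w$. Lemma \ref{brun} gives $|Z_v(n)|\le\frac12Kn^{1-\alpha}$. The remainder $Z_q(n)-Z_v(n)$ is the sum, over primes $p\in(v,q]$, of the martingale differences
\[
D_p:=\frac p{p-1}\Big(\frac1p\sum_{a\bmod p}Y_a-Y_{\ba_p}\Big),\qquad Y_a:=\frac{|\cS_{p-1}\cap[1,n]\cap(a+p\Z)|}{\Theta_{p-1}}-\frac np.
\]
The set $[1,n]\cap(a+p\Z)$ is a progression with $n_a$ terms, where $1\le n_a<n$ and $|n_a-n/p|\le1$. Its common difference is invertible modulo every prime below $p$, so $Y_a$ has the distribution of $Z_{p-1}(n_a)+n_a-n/p$. Since $\ba_p$ is independent of the $Y_a$, the induction hypothesis gives $\|D_p\|_r\ll K(n/p)^{1-\alpha}$. By Lemma \ref{rio},
\[
\frac{\|Z_q(n)-Z_v(n)\|_r^2}{K^2n^{2-2\alpha}}\ll r\sum_{p>v}p^{2\alpha-2}\ll\frac{rT^2}v\le\frac1{(\log_2y)^2},
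\]
with absolute implied constants. For large $x$ the left side is therefore at most $1/4$, and \eqref{induct} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFT} W.~Banks, K.~Ford, and T.~Tao, \emph{Large prime gaps and probabilistic models}, Invent. Math. \textbf{233} (2023), 1471--1518.

\bibitem{cramer} H.~Cram\'er, \emph{On the order of magnitude of the difference between consecutive prime numbers}, Acta Arith. \textbf{2} (1936), 23--46.

\bibitem{ford} K.~Ford, \emph{Simple proof of Gallagher's singular series sum estimate}, arXiv:1108.3861.

\bibitem{freiberg} T.~Freiberg, \emph{Biases in the distribution of primes in short intervals}, arXiv:2609.33692.

\bibitem{FGL} S.~Funkhouser, D.~A. Goldston, and A.~H. Ledoan, \emph{Distribution of large gaps between primes}, Irregularities in the Distribution of Prime Numbers, Springer, 2018, 45--67.

\bibitem{gallagher} P.~X. Gallagher, \emph{On the distribution of primes in short intervals}, Mathematika \textbf{23} (1976), 4--9.

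\bibitem{granville} A.~Granville, \emph{Harald Cram\'er and the distribution of prime numbers}, Scand. Actuar. J. (1995), 12--28.

\bibitem{GS} A.~Granville and K.~Soundararajan, \emph{An uncertainty principle for arithmetic sequences}, Ann. of Math. (2) \textbf{165} (2007), 593--635; arXiv:math/0406018.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of `Partitio numerorum'; III: On the expression of a number as a sum of primes}, Acta Math. \textbf{44} (1923), 1--70.

\bibitem{jha} A.~Jha, \emph{The Poisson Tail Conjecture for primes in short intervals}, arXiv:2605.23014.

\bibitem{JR} W.~B. Jurkat and H.-E. Richert, \emph{An improvement of Selberg's sieve method. I}, Acta Arith. \textbf{11} (1965), 217--240.

\bibitem{kuperberg} V.~Kuperberg, \emph{Sums of singular series with large sets and the tail of the distribution of primes}, arXiv:2210.09775.

\bibitem{lindeberg} J.~W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{15} (1922), 211--225.

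\bibitem{maier} H.~Maier, \emph{Primes in short intervals}, Michigan Math. J. \textbf{32} (1985), 221--225.

\bibitem{rio} E.~Rio, \emph{Moment inequalities for sums of dependent random variables under projective conditions}, J. Theoret. Probab. \textbf{22} (2009), 146--163.

\end{thebibliography}

\end{document}
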